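\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BSt}{B\mathcal{S}t}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{defin}[lemma]{Definition}

\begin{document}

\title{Existence and universality of the strata of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a monomial ideal in $\PS=\ZZ[X_0,\dots,X_n]$. Its stratum $\BSt(J)$ parametrizes the homogeneous ideals whose quotient has the monomials outside $J$ as a basis. Roggero proved that the stratum of a strongly stable ideal is an affine scheme graded by $\ZZ^{n+1}$, and left open whether it can be disconnected. We show that the stratum of every monomial ideal is a Noetherian affine scheme with the same grading and that, if $J$ has no embedded primes, it is of finite type exactly when $J$ is primary (Theorem \ref{existence}). We then prove a converse to Roggero's theorem: for each $n\geq 12$, the rings that occur as the degree zero part of the coordinate ring of the stratum of a strongly stable ideal are precisely the finitely generated rings with a homomorphism to $\ZZ$ (Theorem \ref{main}). In particular such a stratum can have any number of connected components, and this number can depend on the characteristic (Corollary \ref{components}). The same holds for homogeneous border basis schemes and for the open sets of the Borel cover of Hilbert schemes of curves in $\PP^{14}$ (Corollary \ref{hilb}).
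\end{abstract}

\maketitle

\section{Introduction}

Fix a monomial ideal $J$ in a polynomial ring in $X_0,\dots,X_n$ and write $\cN(J)$ for the set of monomials outside $J$. The \emph{stratum} $\BSt(J)$, also called the marked family of $J$, consists of the homogeneous ideals modulo which $\cN(J)$ is a basis. The main theorem of Roggero's paper \cite[Theorem 22]{R}, published in an expanded form with Cioffi \cite{CR}, states that for $J$ strongly stable $\BSt(J)$ is an affine scheme of finite type whose equations are homogeneous for a grading by $\ZZ^{n+1}$. We address two questions that this theorem raises: what happens without the hypothesis on $J$, and which schemes can be obtained.

Concerning the first one, Lella and Roggero \cite{LR} showed that the scheme of \cite{R} is defined over $\ZZ$ and represents the natural functor. Ceria, Mora and Roggero \cite{CMR} posed the problem for arbitrary $J$ and obtained an affine scheme of finite type for quasi-stable $J$; see \cite{ABRS} for modules. For arbitrary $J$, Bertone and Bovero \cite{BB} have recently described the ideals of the family by infinite border bases and commuting matrices. We deduce from the work of Haiman and Sturmfels \cite{HS} that $\BSt(J)$ is always a Noetherian affine scheme. It is, however, not of finite type as soon as the radical of some proper colon ideal $J:u$ by a monomial fails to be prime. This settles the finite type problem for ideals without embedded primes (Theorem \ref{existence}).

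The second question is our main concern. The grading is a strong constraint when it is positive, since it then contracts the stratum to the point $J$. A similar argument gives the connectedness of MaxDeg border basis schemes \cite{KR}. In general the grading is not positive, and the last section of \cite{R} leaves open whether the stratum of a strongly stable ideal can be disconnected. The ambient Hilbert scheme of ideals with the Hilbert function of $J$ is connected \cite{Pa}. The disconnected Hilbert schemes of Santos \cite{Sa} and Cid-Ruiz \cite{Cid} involve other gradings of the polynomial ring and do not bear on this question.

Let $R(J)$ be the coordinate ring of $\BSt(J)$ over $\ZZ$. For $J$ strongly stable, Roggero's theorem implies that its degree zero part $R(J)_0$ is finitely generated, and evaluation at the point $J$ maps it to $\ZZ$. We prove that $R(J)_0$ is subject to no other restriction, even with the number of variables fixed at $13$ (Theorem \ref{main}). Moreover $\Spec R(J)_0$ is a retract of the stratum and has the same connected components. Hence the question of \cite{R} has an affirmative answer in every characteristic (Corollary \ref{components}). The phenomenon persists for the open subsets of Hilbert schemes introduced in \cite{BLR} (Corollary \ref{hilb}).

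This statement belongs to the circle of Mn\"ev's universality theorem and Murphy's law \cite{Mn,LV,V}, which has been established for graded Hilbert schemes by Erman \cite{E} and, up to retraction, for Hilbert schemes of points by Jelisiejew \cite{Je}. Those theorems produce a given singularity at some point of a moduli space. Here we must control a whole affine chart, centered at a strongly stable ideal. The closest argument known to us is due to Schmiermann \cite{Sc}, who realizes point--line incidence schemes in torus fixed loci of Quot schemes of rank three on affine $4$-space. We use the same kind of encoding in Proposition \ref{realize}, and von Staudt's classical constructions in Lemma \ref{program}. Passing to the fixed locus of a non-negative grading is the Bia{\l}ynicki-Birula method, used for Hilbert schemes in \cite{Je}. The additional step is Proposition \ref{fold}, which turns a nested family of strongly stable ideals into a single one without changing the degree zero part. It rests on Lemma \ref{window}, a variant of the truncation theorems of \cite{BCLR,LR}.

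We do not settle the other problem stated in \cite{R}, on the rationality of the stratum when $J$ is a smooth point, nor the connectedness of non-homogeneous border basis schemes. We return to both before the final Example \ref{last}.

\section{Notation}

All rings are commutative. We put $\PS=\ZZ[X_0,\dots,X_n]$ and $\PS_A=\PS\otimes A$ for a ring $A$, and $\langle\,\cdot\,\rangle$ denotes the span over $A$. A monomial ideal is always proper, and keeps its name when the coefficients change. It is \emph{Artinian} if it contains all the monomials of some degree. The variables are ordered by $X_0<\dots<X_n$, and $J$ is \emph{strongly stable} if $X_jX^\alpha/X_i\in J$ whenever $X^\alpha\in J$, $X_i\mid X^\alpha$ and $j>i$. It is enough to test this on generators. A \emph{weight} is a vector $w\in\ZZ^{n+1}$, and $w(X^\alpha)=w\cdot\alpha$.

\begin{defin}
The \emph{stratum} of a monomial ideal $J$ is the functor
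$$\BSt(J)(A)=\{\,I\subset\PS_A \text{ homogeneous ideal} \ : \ \PS_A=I\oplus\langle\cN(J)\rangle\,\}.$$
\end{defin}

An ideal $I\in\BSt(J)(A)$ has a unique $A$-basis of the form
$$f_\alpha=X^\alpha-\sum_{X^\gamma\in\cN(J),\ |\gamma|=|\alpha|}c_{\alpha\gamma}X^\gamma\qquad (X^\alpha\in J).$$
Note that $X^\alpha$ runs over all the monomials of $J$, and not only over its generators. We call the $c_{\alpha\gamma}$ the \emph{coordinates} of $I$. The ideal $J$ itself, with all coordinates zero, is the \emph{origin}. For $J$ strongly stable, $\BSt(J)$ is represented by the scheme constructed in \cite{R}; see \cite{LR}.

\section{The stratum of an arbitrary monomial ideal}

Take a variable $C_{\alpha\gamma}$ for each coordinate and give it the degree $\lambda(C_{\alpha\gamma})=\alpha-\gamma\in\ZZ^{n+1}$. For $X^\alpha\in\cN(J)$ let $C_{\alpha\gamma}$ stand for $1$ if $\alpha=\gamma$ and for $0$ otherwise. Let $\mathbf e_i$ be the exponent vector of $X_i$, and define $R(J)$ as the quotient of $\ZZ[C]$ by the relations
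\begin{equation}\label{equations}
C_{\alpha+\mathbf e_i,\,\delta}=\sum_{\gamma}C_{\alpha\gamma}\,C_{\gamma+\mathbf e_i,\,\delta}
\qquad (X^\alpha\in J,\ \ 0\leq i\leq n,\ \ X^\delta\in\cN(J)_{|\alpha|+1}).
\end{equation}
Both the variables and the relations may be infinite in number. The next example shows that this cannot always be avoided.

\begin{example}
Let $J=(xy)$ in two variables, so that $\cN(J)_m=\{x^m,y^m\}$ for $m\geq1$. Over a field, these two monomials are a basis in degree $m$ modulo $(x-sy)(y-x)$ if and only if $1+s+\dots+s^{m-1}\neq0$. Thus infinitely many values of $s$ must be discarded.
\end{example}

\begin{theorem}\label{existence}
Let $J$ be any monomial ideal.
\begin{itemize}
\item[1)] The functor $\BSt(J)$ is represented by $\Spec R(J)$, and $R(J)$ is graded by $\lambda$.
\item[2)] The ring $R(J)$ is Noetherian.
\item[3)] If $\sqrt{J:u}$ is not prime for some monomial $u\notin J$, then $R(J)\otimes k$ is not finitely generated over $k$, for any field $k$.
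\item[4)] If $J$ has no embedded primes, then $\BSt(J)$ is of finite type, over $\ZZ$ or over any given field, if and only if $J$ is primary.
\end{itemize}
Here prime, primary and embedded refer to the polynomial ring over a field.
\end{theorem}

\begin{proof}
1) Arbitrary values $c_{\alpha\gamma}\in A$ define a graded complement $\langle f_\alpha\rangle$ of $\langle\cN(J)\rangle$. It is an ideal if and only if every $X_if_\alpha$ projects to zero in $\langle\cN(J)\rangle$. This is condition (\ref{equations}), which is homogeneous of degree $\alpha+\mathbf e_i-\delta$.

2) By \cite[Theorem 1.1, Corollary 1.2 and \S3]{HS}, the homogeneous ideals $I$ such that each $(\PS_A/I)_m$ is locally free of rank $|\cN(J)_m|$ are parametrized by a projective $\ZZ$-scheme $H$, and there is $M_0$ such that for $M\geq M_0$ the map $I\mapsto(I_m)_{m\leq M}$ is a closed embedding of $H$ in a product of Grassmannians. Let $H_M\subset H$ be the open set where $\cN(J)_m$ is a basis of the quotient for all $m\leq M$. For $M\geq M_0$ it is closed in an affine space, so $H_M=\Spec R_M$ with $R_M$ finitely generated. The functor $\BSt(J)$ is the intersection of the $H_M$, hence $R(J)=\varinjlim R_M$.

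Let $\mathfrak a$ be an ideal of $R(J)$ and $\mathfrak a_M$ its preimage in $R_M$. Since $H_M\subset H_{M_0}$ is an open immersion of affine schemes, $\mathfrak a_M=\mathfrak a_{M_0}R_M$. Therefore $\mathfrak a=\mathfrak a_{M_0}R(J)$ is finitely generated.

3) The ideal $\sqrt{J:u}$ has a minimal generator $xyv$, where $x,y$ are distinct variables and $v$ is a monomial in the other variables. Choose $N$ with $u(xyv)^N\in J$ and let $\omega$ be obtained from $uv^N$ by setting $x=y=1$. The monomials $\mu$ in $x,y$ with $\mu\omega\in J$ generate a non-zero ideal. It contains no power of $x$ or of $y$, because $xv$ and $yv$ are not in $\sqrt{J:u}$. So there are $a,b\geq1$ such that, for $i+j$ large,
\begin{equation}\label{slice}
x^iy^j\omega\in J\quad\Longleftrightarrow\quad i\geq a\ \text{ and }\ j\geq b.
\end{equation}

We now use a distraction in the sense of \cite{BCR}. Let $\varphi$ be the $k[s]$-linear endomorphism of $\PS_{k[s]}$ that replaces, in each monomial, one factor $x$ (if present) by $x-sy$ and one factor $y$ (if present) by $y-x$. For a monomial $\mu$ we have $\varphi(z\mu)=z\varphi(\mu)$ for every variable $z\neq x,y$, while $\varphi(x\mu)=L\varphi(\mu)$ and $\varphi(y\mu)=L'\varphi(\mu)$ for linear forms $L,L'$ in $x,y$ with determinant $1$ or $1-s$. Hence, over any $k[s]$-algebra in which $1-s$ is a unit, $\varphi(J)$ is an ideal. For the same reason the image of $\varphi$ is an ideal; it contains $1$, so $\varphi$ is bijective in every degree.

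Let $\Delta_m(s)$ be the principal minor of $\varphi$ on the monomials of $J_m$. At $s=0$ the matrix is unitriangular, so $\Delta_m(0)=1$. Thus $\varphi(J)$ is a point of $\BSt(J)$ with values in the local ring $k[s]_{(s)}$. Suppose that $R(J)\otimes k$ is finitely generated. Then all the coordinates of this point lie in $A=k[s,1/g]$ for one non-zero polynomial $g$, which we may take divisible by $1-s$. They define an ideal $I\in\BSt(J)(A)$ containing $\varphi(J)$. If $s_0\in\overline k$ and $g(s_0)\neq0$, the specialization of $\varphi$ at $s_0$ is injective and maps $J_m$ into a complement of $\langle\cN(J)_m\rangle$. So $\Delta_m(s_0)\neq0$ for every $m$.

On the other hand, $\varphi$ does not change the exponents of the variables other than $x,y$, and for $i,j\geq1$
$$\varphi(x^iy^j\omega)=\big((1+s)x^iy^j-x^{i+1}y^{j-1}-s\,x^{i-1}y^{j+1}\big)\,\omega .$$
By (\ref{slice}), for $m$ large $\Delta_m$ has as a factor a tridiagonal determinant of order $r=m-\deg\omega-a-b+1$, which equals $1+s+\dots+s^r$. Hence $g$ vanishes at all the roots of unity in $\overline k$, a contradiction.

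4) If $J$ is not primary and has no embedded primes, 3) applies with $u=1$. A primary monomial ideal is generated in a subset of the variables and contains a power of each of them. After renumbering the variables it is quasi-stable, and the stratum of a quasi-stable ideal is of finite type over $\ZZ$ by \cite{CMR}.
\end{proof}

For ideals with embedded primes, we do not determine which of the cases left open by 3) and by \cite{CMR} are of finite type.

\section{Strata of nested ideals}

The construction of a strongly stable ideal with prescribed $R(J)_0$ will pass through several ideals at once.

\begin{defin}
A \emph{nested family} is a family $\bJ=(J_p)_{p\in\Pi}$ of monomial ideals, indexed by a finite poset, with $J_p\subset J_q$ for $p\leq q$. Its stratum $\BSt(\bJ)\subset\prod_p\BSt(J_p)$ is defined by the conditions $I_p\subset I_q$ for $p\leq q$.
\end{defin}

The inclusion $I_p\subset I_q$ says that each $f_\alpha\in I_p$ projects to zero in $\langle\cN(J_q)\rangle$, and this amounts to $\lambda$-homogeneous equations. So $\BSt(\bJ)=\Spec R(\bJ)$, where $R(\bJ)$ is a graded ring generated by the coordinates of all the $I_p$. The grading corresponds to the action of the torus that rescales the variables. Hence an isomorphism of strata that commutes with rescalings induces a graded isomorphism of rings.

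\begin{defin}
A \emph{contraction} is a surjective homomorphism of $\ZZ^{n+1}$-graded rings that preserves degrees and is bijective on the parts of degree zero.
\end{defin}

When variables are added to $\PS$, we extend all degrees by zeros. A composition of contractions is a contraction.

\begin{lemma}\label{weights}
Let $w$ be a weight such that $R(\bJ)$ is generated by coordinates $C_{\alpha\gamma}$ with $w\cdot\alpha\geq w\cdot\gamma$. Then the families of $w$-homogeneous ideals form a closed subscheme $\Spec R'$ of $\BSt(\bJ)$, and $R(\bJ)\to R'$ is a contraction.
\end{lemma}

\begin{proof}
By the uniqueness of the $f_\alpha$, an ideal of a stratum is $w$-homogeneous if and only if all its $f_\alpha$ are. So $R'$ is the quotient by the coordinates with $w\cdot(\alpha-\gamma)\neq0$. The $\ZZ$-grading $w\cdot\lambda$ of $R(\bJ)$ is non-negative by hypothesis, so these coordinates generate its positive part. This ideal is $\lambda$-homogeneous and is zero in $\lambda$-degree $0$.
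\end{proof}

\begin{lemma}\label{addvariables}
Let $\PS'$ be obtained from $\PS$ by adding variables $x_0,\dots,x_r$, and let $\bJ\PS'=(J_p\PS')_{p\in\Pi}$. Then there is a contraction $R(\bJ\PS')\to R(\bJ)$.
\end{lemma}

\begin{proof}
The set $\cN(J_p\PS')$ is closed under multiplication by the $x_i$. So, for a monomial $X^\alpha\in J_p$, the polynomial of the basis attached to $x^\delta X^\alpha$ is $x^\delta f_\alpha$. Thus $R(\bJ\PS')$ is generated by the coordinates of the $f_\alpha$ with $X^\alpha\in J_p$. These satisfy the hypothesis of Lemma \ref{weights} for $w(X_i)=1$, $w(x_i)=0$. Such an $f_\alpha$ is $w$-homogeneous exactly when it lies in $\PS_A$. Hence the $w$-homogeneous families are the extensions of the families in $\BSt(\bJ)$.
\end{proof}

For the rest of this section $\PS'=\PS[x_0,x_1]$, with $x_0<x_1<X_0$. With two new variables, an ideal of the stratum can be recovered from three consecutive degrees.

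\begin{lemma}\label{window}
Let $J\subset\PS$ contain all the monomials of degree $D$, and let $d\geq D$.
\begin{itemize}
\item[a)] If $I\in\BSt(J\PS')(A)$, then $x_0$ is a non-zero divisor modulo $I$ and $I$ is generated in degrees $\leq D$. In particular $I$ is determined by $I_d$.
\item[b)] For $e=d,d+1,d+2$ let $V_e$ be a complement of $\langle\cN(J\PS')_e\rangle$ in $(\PS'_A)_e$, and assume $(\PS'_A)_1V_e\subset V_{e+1}$ for $e=d,d+1$. Then there is a unique $I\in\BSt(J\PS')(A)$ with $I_e=V_e$ in these three degrees.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda=A[x_0,x_1]$ and $\Phi=\langle\cN(J\PS')\rangle$. This is a free $\Lambda$-module with basis $\cN(J)$, and the elements of the basis have degree $<D$.

a) We have $\PS'_A/I\simeq\Phi$ as $\Lambda$-modules, so $x_0$ is a non-zero divisor. Let $I^-\subset I$ be generated by the elements of degree $\leq D$. Then $X_iu\in\Phi+I^-$ for all $u\in\cN(J)$ and all $i$. So $\Phi+I^-$ is an ideal containing $1$, which forces $I^-=I$. Finally, a form $f$ of degree $j\leq D$ is in $I$ if and only if $x_0^{d-j}f\in I_d$.

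b) Uniqueness follows from a). Let $\psi_e\colon(\PS'_A)_e\to\Phi_e$ be the projection along $V_e$. For a variable $y$ of $\PS$ and $e=d,d+1$, define $y_e\colon\Phi_e\to\Phi_{e+1}$ by $y_e(f)=\psi_{e+1}(yf)$. For these $e$ and every $f\in(\PS'_A)_e$ we have
\begin{equation}\label{compat}
\psi_{e+1}(yf)=y_e\psi_e(f),\qquad \psi_{e+1}(x_if)=x_i\psi_e(f).
\end{equation}
Consequently $y_{d+1}x_i=x_iy_d$ and $y_{d+1}y'_d=y'_{d+1}y_d$ on $\Phi_d$.

We first extend $y_d$ to a $\Lambda$-linear endomorphism $M_y$ of $\Phi$. Take $u\in\cN(J)$, put $h=d-\deg u$, and let $z_j=y_d(x_0^{h-j}x_1^ju)$ for $0\leq j\leq h$. Then $x_1z_j=x_0z_{j+1}$ for $j<h$, and so $x_1^jz_0=x_0^jz_j$ for all $j$. Since $\Phi$ is free, the case $j=h$ gives $z_0=x_0^hz$ for some $z\in\Phi$. It follows that $z_j=x_0^{h-j}x_1^jz$ for all $j$. We set $M_y(u)=z$. Then $M_y$ agrees with $y_d$ on $\Phi_d$, and therefore with $y_{d+1}$ on $\Phi_{d+1}=x_0\Phi_d+x_1\Phi_d$. The commutator of $M_y$ and $M_{y'}$ kills every $x_0^hu$, so it is zero.

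The $M_y$ make $\Phi$ a graded $\PS'_A$-module. Let $\psi\colon\PS'_A\to\Phi$ be the module homomorphism with $\psi(1)=1$. We claim that $\psi(\mu)=\psi_d(\mu)$ for every monomial $\mu$ of degree $d$, and argue by induction on the degree of $\mu$ in the variables of $\PS$. If this degree is zero, both sides equal $\mu$. Otherwise $\mu=y\mu'$, and by (\ref{compat})
$$x_0\psi_d(\mu)=\psi_{d+1}(y\,x_0\mu')=M_y\psi_d(x_0\mu')=M_y\psi(x_0\mu')=x_0\psi(\mu).$$
This proves the claim. By (\ref{compat}), $\psi$ also agrees with $\psi_{d+1}$ and $\psi_{d+2}$. Moreover $x_0^h\psi(u)=\psi_d(x_0^hu)=x_0^hu$ for $u\in\cN(J)$, so $\psi$ is the identity on $\Phi$. The ideal $I=\ker\psi$ has the required properties.
\end{proof}

We can now remove one totally ordered factor from the index set, by placing the members of a chain in different degrees of a single ideal.

\begin{prop}\label{fold}
Let $\bJ=(J_{p,s})$ be a nested family of Artinian strongly stable ideals of $\PS$, indexed by $\Pi\times\{0,\dots,M\}$. Then there are a nested family $\bJ'$ of Artinian strongly stable ideals of $\PS'$, indexed by $\Pi$, and a contraction $R(\bJ')\to R(\bJ)$.
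\end{prop}

\begin{proof}
Choose $D$ such that every $J_{p,s}$ contains all the monomials of degree $D$, and put $d_s=D+3s$. For a family $(I_{p,s})\in\BSt(\bJ\PS')(A)$ define
\begin{equation}\label{folding}
(I'_p)_e=\begin{cases}0& \text{if } e<d_0,\\ (I_{p,s})_e & \text{if } d_s\leq e<d_{s+1},\ 0\leq s\leq M,\\ (\PS'_A)_e& \text{if } e\geq d_{M+1}.\end{cases}
\end{equation}
The $I'_p$ are ideals and are nested, because the $I_{p,s}$ are nested. Let $\bJ'=(J'_p)$ be the result of this operation on $\bJ\PS'$ itself. The ideals $J_{p,s}\PS'$ are strongly stable, as the new variables are the smallest ones. Strong stability is checked degree by degree, so the $J'_p$ are strongly stable. They are clearly Artinian.

Formula (\ref{folding}) defines a morphism $\BSt(\bJ\PS')\to\BSt(\bJ')$ that commutes with rescalings. We show that it is bijective on $A$-points. Let $(I'_p)\in\BSt(\bJ')(A)$. By Lemma \ref{window} b), there is a unique $I_{p,s}\in\BSt(J_{p,s}\PS')(A)$ that agrees with $I'_p$ in the degrees $d_s$, $d_s+1$, $d_s+2$. It remains to see that these ideals are nested. Let $p\leq q$ and $s\leq s'$, and let $f\in I_{p,s}$ be a form of degree $j\leq D$. Then $x_0^{d_s-j}f\in I'_p\subset I'_q$, so
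$$x_0^{d_{s'}-j}f\in(I'_q)_{d_{s'}}\subset I_{q,s'}.$$
By Lemma \ref{window} a) we get $f\in I_{q,s'}$, and then $I_{p,s}\subset I_{q,s'}$.

Thus $R(\bJ')\simeq R(\bJ\PS')$ as graded rings, and Lemma \ref{addvariables} completes the proof.
\end{proof}

\section{Configurations of points and lines}

In this section $\{i,j,k\}=\{1,2,3\}$, and $z_1,z_2,z_3$ are coordinates on the projective plane. We fix three linearly independent degrees $\varepsilon_1,\varepsilon_2,\varepsilon_3$; they will be the exponent vectors of the monomials (\ref{three}) below.

\begin{defin}
A \emph{point of type $i$} is a vector with $z_i=1$. A \emph{line of type $k$} is an equation $z_k=\ell_iz_i+\ell_jz_j$. A \emph{configuration} consists of finitely many points and lines of prescribed types and of a list of required incidences, each between a point and a line of different types. Some of the lines may be declared \emph{fixed}, which means $\ell_i=\ell_j=0$. The \emph{ring of the configuration} is generated by the remaining coordinates of the points and the lines, modulo the incidence equations. It is graded by giving degree $\varepsilon_i-\varepsilon_j$ to the coordinate $z_j$ of a point of type $i$, and degree $\varepsilon_i-\varepsilon_k$ to the coefficient $\ell_i$ of a line of type $k$.
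\end{defin}

Points and lines are allowed to coincide: no open conditions are imposed apart from the types.

\begin{lemma}\label{program}
Let $g_1,\dots,g_L\in\ZZ[t_1,\dots,t_m]$ have no constant term, and put
$$\Gamma=\ZZ[a_1,\dots,a_m,b,c]/(G_1,\dots,G_L),\qquad G_l=\frac{g_l(a_1bc,\dots,a_mbc)}{c},$$
with $\deg a_h=\varepsilon_1-\varepsilon_2$, $\deg b=\varepsilon_2-\varepsilon_3$ and $\deg c=\varepsilon_3-\varepsilon_1$. Then $\Gamma$ is the ring of a configuration, and $t_h\mapsto a_hbc$ gives an isomorphism
$$\ZZ[t_1,\dots,t_m]/(g_1,\dots,g_L)\simeq\Gamma_0 .$$
\end{lemma}

\begin{proof}
Start with the three fixed lines $z_k=0$ and the three vertices $v_i$, where $v_i$ is a point of type $i$ lying on $z_j=0$ and $z_k=0$. A \emph{register of kind $(i,k)$} is a point of type $i$ lying on $z_j=0$. We identify it with its only free coordinate $z_k$. The vertex $v_i$ is a register of kind $(i,k)$ with value $0$.

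Let $r,r'$ be registers of kind $(i,k)$, let $s$ be one of kind $(i,j)$ and let $t$ be one of kind $(j,k)$. Add a line of type $k$ through $r$ and $t$, a line of type $j$ through $s$ and $v_k$, and a line of type $k$ through $r'$ and $v_j$. The incidences say exactly that their equations are
$$z_k=rz_i+tz_j,\qquad z_j=sz_i,\qquad z_k=r'z_i .$$
Add also a point of type $i$ lying on these three lines. All the new coordinates are then polynomials in $r,r',s,t$, and the only relation that remains is
\begin{equation}\label{gadget}
r'=r+st .
\end{equation}
Taking $r'$ or $r$ to be a new register, we can therefore adjoin a register with value $r\pm st$, for any existing $r,s,t$ of the above kinds, without changing the ring of the configuration. In particular we can adjoin $st$.

Now add free registers $a_1,\dots,a_m$ of kind $(1,2)$, $b$ of kind $(2,3)$ and $c$ of kind $(3,1)$. The ring is $\ZZ[a,b,c]$; write $t_h=a_hbc$. From a register $\rho$ of kind $(2,3)$ we obtain $\rho c$ of kind $(2,1)$ and $a_hb$ of kind $(1,3)$, and then their product $\rho t_h$ of kind $(2,3)$. So we can adjoin $bt^\mu$, of kind $(2,3)$, for any monomial $t^\mu$. Each $G_l$ is a sum of terms $\pm a_h\cdot bt^\mu$, hence we can adjoin a register of kind $(1,3)$ with value $G_l$. Requiring these registers to lie on the fixed line $z_3=0$ gives the ring $\Gamma$.

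The degree zero part of $\ZZ[a,b,c]$ is the polynomial ring $\ZZ[t]$, and its part of degree $\deg c$ is $c\,\ZZ[t]$. Since $\deg G_l=-\deg c$, the degree zero part of the ideal $(G_1,\dots,G_L)$ is generated over $\ZZ[t]$ by the elements $cG_l=g_l(t)$.
\end{proof}

To translate configurations into ideals we work in $\ZZ[Y_0,\dots,Y_4]$, with the weight
$$w=(0,2,9,14,17).$$
The solutions in non-negative integers of $2\alpha_1+9\alpha_2+14\alpha_3+17\alpha_4=46$ with $\alpha_1+\dots+\alpha_4\leq5$ are $(0,2,2,0)$, $(2,0,3,0)$ and $(1,3,0,1)$. So there are exactly three monomials of degree $5$ and weight $46$:
\begin{equation}\label{three}
E_1=Y_0Y_2^2Y_3^2,\qquad E_2=Y_1^2Y_3^3,\qquad E_3=Y_1Y_2^3Y_4 .
\end{equation}
Their exponent vectors $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are linearly independent.

\begin{prop}\label{realize}
Let $\Gamma$ be the ring of a configuration. There are a nested family $\bJ$ of Artinian strongly stable ideals in $\ZZ[Y_0,\dots,Y_4]$, indexed by a product of four finite chains, and a contraction $R(\bJ)\to\Gamma$.
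\end{prop}

\begin{proof}
Let $U$ be generated by the monomials of degree $5$ and weight $>46$ together with all the monomials of degree $6$. Let $K_1$ be generated by the monomials of degree $4$ and weight $\geq46$, let $K_2$ be generated by those of degree $3$ and weight $\geq42$, and let $K_3=(Y_4)$. The largest weight of a divisor of $E_i$ of given degree is as follows:
$$\begin{array}{c|ccc} & E_1&E_2&E_3\\ \hline \text{degree }4&46&44&44\\ \text{degree }3&37&42&35\\ \text{degree }1&14&14&17\end{array}$$
Hence $E_i\in K_h$ if and only if $i=h$. We attach a monomial ideal to each element of the configuration:
\begin{center}
\begin{tabular}{ll}
a point of type $i$: & $U+(E_i)$;\\
a non-fixed line of type $k$: & $U+(E_i,E_j)$;\\
a fixed line of type $k$: & $W_k=U+K_i+K_j$.
\end{tabular}
\end{center}
We also use two symbols $\bot$ and $\top$, with the ideals $U$ and $(Y_0,\dots,Y_4)$. All these ideals are Artinian. They are strongly stable, because replacing a variable by a larger one strictly increases the weight.

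Let us find the $w$-homogeneous ideals in their strata. The stratum of $(Y_0,\dots,Y_4)$ is a point. For $U$, $U+(E_i)$ and $U+(E_i,E_j)$, all the coordinates $C_{\alpha\gamma}$ have $|\alpha|=5$ and $w\cdot\alpha\geq46\geq w\cdot\gamma$. The $w$-homogeneous ideals in these three strata are, respectively, $U$ itself, the ideals $U+(z_1E_1+z_2E_2+z_3E_3)$ with $z$ a point of type $i$, and the ideals $U+(E_i+\ell_iE_k,\,E_j+\ell_jE_k)$ with $\ell$ a line of type $k$.

Each minimal generator of $W_k$ has larger weight than every monomial of $\cN(W_k)$ of the same degree. Let $I\in\BSt(W_k)(A)$. Rewriting with the $f_\alpha$ of the minimal generators, we see by induction on the weight that every monomial of $W_k$ is congruent modulo $I$ to a combination of monomials of $\cN(W_k)$ of smaller weight. So $C_{\alpha\gamma}=0$ in $R(W_k)$ whenever $w\cdot\alpha\leq w\cdot\gamma$, and the only $w$-homogeneous ideal in this stratum is $W_k$.

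Thus Lemma \ref{weights} applies to any nested family made of these ideals. For $w$-homogeneous ideals, the inclusion of the ideal of a point in the ideal of a line is the incidence equation. This holds for the fixed lines too, since $W_k$ contains $E_i$ and $E_j$ but not $E_k$. The degrees of the coordinates are those of the ring of the configuration.

It remains to arrange the ideals along four chains. Let $P_1,\dots,P_M$ be the points and $L_1,\dots,L_N$ the lines. Order them by putting $P_\mu<L_\nu$ for each required incidence, and add $\bot$ as minimum and $\top$ as maximum. The attached monomial ideals respect this order. For $q=(q_1,q_2,q_3,q_4)$ in $\Pi=\{0,\dots,M\}^2\times\{0,\dots,N\}^2$, consider the sets of integers
$$\mathcal A(q)=\{\mu : M+1-q_2\leq\mu\leq q_1\},\qquad \mathcal B(q)=\{\nu : N+1-q_4\leq\nu\leq q_3\},$$
which increase with $q$. Give $q$ the label
\begin{center}
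\begin{tabular}{ll}
$\bot$ & if $\mathcal A(q)=\mathcal B(q)=\emptyset$;\\
$P_\mu$ & if $\mathcal A(q)=\{\mu\}$ and $\mathcal B(q)=\emptyset$;\\
$L_\nu$ & if $\mathcal B(q)=\{\nu\}$, and $\mathcal A(q)$ is $\emptyset$ or $\{\mu\}$ with $P_\mu<L_\nu$;\\
$\top$ & otherwise.
\end{tabular}
\end{center}
This labelling preserves the order. Let $J_q$ be the ideal attached to the label of $q$, and let $\bJ=(J_q)$.

Let $(I_q)\in\BSt(\bJ)(A)$ be $w$-homogeneous. The elements labelled $P_\mu$ have a minimum, namely $(\mu,M+1-\mu,0,0)$, and those labelled $L_\nu$ have the minimum $(0,0,\nu,N+1-\nu)$. Two nested ideals of the same stratum are equal, so $I_q$ depends only on the label of $q$. If $P_\mu<L_\nu$, the supremum of these two minima is labelled $L_\nu$, so the required incidence holds. Conversely, points and lines satisfying the required incidences give a nested family $(I_q)$. Therefore the $w$-homogeneous families are parametrized by $\Spec\Gamma$, and we conclude by Lemma \ref{weights}.
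\end{proof}

\section{The degree zero part of a stratum}

If $J$ is strongly stable, $R(J)$ is generated by finitely many homogeneous elements \cite{R,LR}. By Gordan's lemma $R(J)_0$ is then finitely generated, and the origin gives a homomorphism $R(J)_0\to\ZZ$. We can now prove that these are the only restrictions.

\begin{theorem}\label{main}
Let $n\geq12$. Let $S$ be a finitely generated ring and $o\colon S\to\ZZ$ a ring homomorphism. There is a strongly stable ideal $J\subset\ZZ[X_0,\dots,X_n]$, Artinian if $n=12$, with the following properties.
\begin{itemize}
\item[1)] $R(J)_0\simeq S$, and the origin corresponds to $o$.
\item[2)] The resulting morphism $\pi\colon\BSt(J)\to\Spec S$ has a section. Thus $\Spec S$ is a retract of $\BSt(J)$.
\item[3)] For every field $k$, the morphism $\pi$ induces a bijection between the connected components of $\BSt(J)\otimes k$ and those of $\Spec(S\otimes k)$.
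\end{itemize}
\end{theorem}

\begin{proof}
1) Choosing generators of $S$ in the kernel of $o$, we can write
$$S=\ZZ[t_1,\dots,t_m]/(g_1,\dots,g_L),$$
where the $g_l$ have no constant term. Lemma \ref{program} gives a configuration whose ring $\Gamma$ has $\Gamma_0\simeq S$. Proposition \ref{realize} gives a nested family $\bJ$ in $5$ variables, indexed by a product of four chains, and a contraction $R(\bJ)\to\Gamma$. We apply Proposition \ref{fold} four times. Each application removes one chain and adds two variables. We end with a single Artinian strongly stable ideal in $13$ variables. If $n>12$, we add $n-12$ smaller variables and use Lemma \ref{addvariables}. In all cases we have a strongly stable ideal $J$ and a contraction
$$R(J)\longrightarrow\Gamma ,$$
so $R(J)_0\simeq\Gamma_0\simeq S$. The point $a_h=b=c=0$ of $\Spec\Gamma$ is the family $\bJ$, and each step takes monomial ideals to monomial ideals. So this point maps to the origin of $\BSt(J)$. On $S$ it is given by $t_h\mapsto0$, that is, by $o$.

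2) The substitution $a_h\mapsto t_h$, $b\mapsto1$, $c\mapsto1$ sends $G_l$ to $g_l$. It defines a homomorphism $\Gamma\to S$ that is the identity on $\Gamma_0=S$. The composition $R(J)\to\Gamma\to S$ gives the section.

3) The degree zero part of $R(J)\otimes k$ is $S\otimes k$. The torus defining the grading is geometrically connected, so it preserves every open and closed subset of $\BSt(J)\otimes k$. Hence every idempotent of $R(J)\otimes k$ has degree zero, and the two rings have the same idempotents.
\end{proof}

\begin{cor}\label{components}
Let $n\geq12$. In each of the following statements $J$ is a strongly stable ideal of $\ZZ[X_0,\dots,X_n]$.
\begin{itemize}
\item[i)] For every $r\geq1$ there is $J$ whose stratum has exactly $r$ connected components over every field.
\item[ii)] For every finite set $\Sigma$ of primes there is $J$ whose stratum is disconnected exactly in the characteristics belonging to $\Sigma$. There is also $J$ whose stratum is connected exactly in these characteristics.
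\item[iii)] Every affine scheme of finite type over $\ZZ$ is a retract of an open and closed subscheme of some $\BSt(J)$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $S=\ZZ\times S'$, with $o$ the first projection. For i) take $S'=\ZZ^{r-1}$. For ii) take $S'=\ZZ/N\ZZ$ or $S'=\ZZ[1/N]$, where $N$ is the product of the primes in $\Sigma$. For iii) let $\Spec S'$ be the given scheme, and restrict $\pi$ and its section over it.
\end{proof}

\begin{cor}\label{hilb}
For every pair $(S,o)$, properties 1), 2) and 3) of Theorem \ref{main} are realized
\begin{itemize}
\item[i)] by the homogeneous border basis scheme of a finite order ideal in $13$ variables;
\item[ii)] by the stratum of the saturated strongly stable ideal $J'$ of an arithmetically Cohen--Macaulay curve in $\PP^{14}$. This stratum equals $\BSt(J'_{\geq m})$ for $m\gg0$ and is an open subscheme of the Hilbert scheme.
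\end{itemize}
In particular, schemes of both kinds can have any number of connected components.
\end{cor}

\begin{proof}
Let $J$ be the Artinian ideal given by Theorem \ref{main} for $n=12$. Then $\BSt(J)$ is the homogeneous border basis scheme of $\cN(J)$, which proves i).

For ii) take $J'=J\PS'$ with $\PS'=\PS[x_0,x_1]$. This is the ideal constructed above for $n=14$. Its quotient is finite and free over $\ZZ[x_0,x_1]$, so $J'$ is saturated and defines an arithmetically Cohen--Macaulay curve. Let $J$ contain all the monomials of degree $D$, let $m\geq D$, and take an ideal in $\BSt(J'_{\geq m})(A)$. By Lemma \ref{window} b), any three consecutive degrees $\geq m$ of this ideal come from an ideal in $\BSt(J')(A)$. By Lemma \ref{window} a), overlapping triples of degrees give the same ideal. So truncation is an isomorphism $\BSt(J')\simeq\BSt(J'_{\geq m})$. Finally, for a saturated strongly stable ideal $J'$ and $m\gg0$, the stratum $\BSt(J'_{\geq m})$ is an open subscheme of the Hilbert scheme \cite{BLR,LR}.
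\end{proof}

Theorem \ref{main} falls short of three statements that one would like to have.

First, \cite{R} also asks whether a stratum can fail to be rational when $J$ is a smooth point. Our construction gives irrational components through $J$. Indeed, let $\Spec(S\otimes k)$ be an affine elliptic curve, with $k$ algebraically closed. The open set $bc\neq0$ of $\Spec(\Gamma\otimes k)$ is the product of this curve with a torus, and its closure contains the origin. So some irreducible component of $\BSt(J)\otimes k$ contains $J$, dominates the curve, and is not unirational. Irrational components of Hilbert schemes are already known, even for points \cite{FPS}; the difficulty in the question is the smoothness of $J$. We have not obtained it, because the contractions give no control on the directions that they forget.

Second, Corollary \ref{hilb} does not decide whether the full border basis scheme, which also contains non-homogeneous ideals, can be disconnected; see \cite{KR} for this problem.

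Third, we have no reason to believe that the bound $n\geq12$ is optimal.

\begin{example}\label{last}
Here is an explicit disconnected stratum. Take the three fixed lines, the three vertices and registers $a,b,c$ of kinds $(1,2)$, $(2,3)$, $(3,1)$. Using (\ref{gadget}) three times, adjoin the registers $ab$, $bc$ and $\rho=bc\cdot ab$. Using it once more, impose $ab=0+a\rho$. This configuration has $13$ points and $15$ lines, and its ring is
$$\Gamma=\ZZ[a,b,c]/\big(ab\,(abc-1)\big),\qquad \Gamma_0=\ZZ[t]/(t^2-t),\quad t=abc .$$
Proposition \ref{realize} gives a family indexed by $\{0,\dots,13\}^2\times\{0,\dots,15\}^2$, whose ideals contain all the monomials of degree $6$. Four applications of (\ref{folding}) give a strongly stable ideal $J$ in $13$ variables containing all the monomials of degree $6+3\,(14+14+16+16)=186$.

Over every field, $\BSt(J)$ has exactly two connected components. One meets $\Spec\Gamma$ in the two planes $ab=0$ and contains $J$. The other meets it in the torus $abc=1$. Since $J$ is the only monomial ideal in $\BSt(J)$, the second component contains no monomial ideal at all.
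\end{example}

\end{document}
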